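\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\Z}{\mathcal Z}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[First order MFG with a common noise]{A short proof of well-posedness for first order Mean Field Games with a common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cardaliaguet and Souganidis proved that the backward-forward system of a first order Mean Field Game with a common noise has a unique solution adapted to the noise, under strong and strict monotonicity conditions on the couplings. We give a short, self-contained proof. The distribution of the players is found by Minty's argument on a weakly compact set of adapted solutions of the continuity equation. The value function is built from a contraction that preserves semiconcavity. The noise is not discretized, and neither the deterministic system nor probabilistically weak solutions are used. For existence, plain monotonicity is enough.
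\end{abstract}

\maketitle

\section{Introduction}

This note is about the backward-forward system
\begin{equation}\label{MFG}
\begin{cases}
du_t=\big[H_t(Du_t,x)-F_t(x,m_t)\big]dt+dM_t &\text{in } \R^d\times(0,T),\\[1mm]
\partial_t m_t=\dv\big(m_tD_pH_t(Du_t,x)\big) &\text{in } \R^d\times(0,T),\\[1mm]
m_0=\bar m_0,\qquad u_T=G(\cdot,m_T) &\text{in } \R^d.
\end{cases}
\end{equation}
The data are random. The unknowns are the value function $u$, the density of the players $m$ and a martingale $M$, all adapted to the filtration of a Brownian motion $W$.

\smallskip
The system describes a Mean Field Game (MFG) whose players are subject only to a common noise $\sqrt{2\beta}\,W$, seen in the frame that moves with the noise. In that case the randomness of the data comes from translating deterministic data by $\sqrt{2\beta}\,W_t$. The main theorem of Cardaliaguet and Souganidis \cite[Theorem 3.3]{CS} states that \eqref{MFG} has a unique solution with $u$ semiconcave and $m$ bounded. Our purpose is to prove this theorem by a simpler argument, which also needs fewer assumptions; see Theorem~\ref{thm.main}.

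\smallskip
Without common noise, the MFG system of Lasry and Lions \cite{LL} is solved by a fixed point theorem on a compact set of curves of measures. With common noise the curves are random, and this compactness is lost. When there is also a nondegenerate idiosyncratic noise, Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} replace it by a continuation method for smooth solutions.

\smallskip
We know of two approaches to the degenerate system. In \cite{CS}, the filtration is made piecewise constant. On each time interval a deterministic MFG system is solved for every initial measure, and the regularity and strong monotonicity of the value as a function of that measure are propagated backward. Strong monotonicity then gives a Cauchy estimate, and strict monotonicity identifies the limit of the densities. Cardaliaguet, Seeger and Souganidis \cite{CSS}, who allow a degenerate idiosyncratic noise, follow instead the plan of Carmona, Delarue and Lacker \cite{CDL}. They discretize the probability space, apply Kakutani's theorem, pass to a probabilistically weak solution, and recover adaptedness by a Yamada-Watanabe argument. In the control formulation, Bayraktar, He, Yu and Yuan \cite{BHYY} recently gave another way to carry out this last step under strict monotonicity.

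\smallskip
Our starting point is that adaptedness is a linear constraint, so that it survives weak limits in $L^1$ on the given probability space. Hence the adapted pairs $(m,w)$ with
\[
\partial_tm+\dv w=0,\qquad m_0=\bar m_0,\qquad 0\le m\le L,\qquad |w|\le Lm
\]
form a weakly compact convex set. For monotone couplings, this is all that Minty's argument needs to produce an equilibrium of the game restricted to that set. The restriction is harmless when $L$ is large, because the value functions are uniformly semiconcave and so there is always a best response inside the set. A verification identity then gives $w=-mD_pH(Du,x)$.

\smallskip
The coupled system is therefore never approximated, and the Hamilton-Jacobi (HJ) equation has to be solved only for given costs. We do this with an explicit convolution operator, which preserves semiconcavity because its linearization has a nonnegative kernel. No viscosity solutions or parabolic equations are needed.

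\smallskip
The ingredients have well-known sources. The monotonicity argument is that of Minty \cite{Mi} and Debrunner and Flor \cite{DF}. It was applied to MFG systems without common noise, in the unknowns $(u,m)$, by Ferreira and Gomes \cite{FG}, Ferreira, Gomes and Tada \cite{FGT}, and Gomes and \"U\c{c}er \cite{GU}. The variables $(m,w)$ and their duality with the HJ equation are those of Benamou and Brenier \cite{BB}; for MFG see \cite{LL} and Cardaliaguet and Graber \cite{CG}. The bound on the density and the uniqueness argument go back to \cite{LL}. The stability of semiconcave solutions is due to Douglis \cite{Do} and Kruzhkov \cite{Kr}, and was adapted to the stochastic equation in \cite{CS}. From \cite{CS} we also take the notion of solution and the idea of estimating $u_{zz}-\lambda u$. Our operator is a convolution form of the Lax-Friedrichs scheme; see Crandall and Lions \cite{CL} for monotone schemes, and Lin and Tadmor \cite{LT} for convergence through semiconcavity. What we add is the combination of these tools that removes the discretization of the noise.

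\subsection*{Organization of the paper}
Section~\ref{sec.HJ} treats the problem with given costs. It contains the well-posedness of the HJ equation, the construction of the optimal density and the verification identity. Section~\ref{sec.MFG} contains the statement of the main theorem, Minty's argument and the conclusion.

\subsection*{Notation}
We omit the tildes carried by the data and the unknowns in \cite{CS}. The augmented natural filtration of $W$ on $(\Omega,\F,\P)$ is $(\F_t)$. We equip $Q=\Omega\times[0,T]\times\R^d$ with the product of the progressive and Borel $\sigma$-algebras and with the measure $\P\otimes dt\otimes dx$. Measurable functions on $Q$ are called \emph{random fields}. In particular, the elements of $L^1(Q)$ are adapted by definition. Integrals with no domain are over $\R^d$.

The space of probability measures on $\R^d$ with a finite first moment is $\mathcal P_1$, and ${\bf d}_1$ is its Wasserstein distance. For a metric space $E$, $\mathcal S^r(E)$ consists of the continuous adapted $E$-valued processes whose maximal distance to a fixed point is in $L^r(\Omega)$. For spaces such as $L^1_{loc}$, this is required on every ball. Derivatives in a direction $z$ are written $\phi_z$ and $\phi_{zz}$, and we set $D\phi=0$ where $\phi$ is not differentiable. A superscript $\delta$ denotes convolution with a standard compactly supported mollifier, in $(p,x)$ for functions of $(p,x)$ and in $x$ otherwise.

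The probability density $\eta(x)=c_d\exp(-\sqrt{1+|x|^2})$ serves both as a weight and as a kernel. It is an even Schwartz function, and $\eta_\ep=\ep^{-d}\eta(\cdot/\ep)$ satisfies
\begin{equation}\label{eta}
|D\eta_\ep|\le \ep^{-1}\eta_\ep .
\end{equation}
We write $X=L^2(\R^d,\eta\,dx)$, with norm $\|\cdot\|$. Conditional expectations of $X$-valued random variables preserve closed convex subsets of $X$. Moreover, square integrable $X$-valued martingales have continuous versions, and we always use these. Indeed, this holds for finite-dimensional projections because the filtration is Brownian, and Doob's inequality allows passage to the limit.

\subsection*{Assumptions and terminology}
Throughout, $H_t(p,x)$ is progressively measurable in $(\omega,t)$ and continuous in $(p,x)$. We assume that there are positive constants $\lambda$, $C_0$ and $(C_R)_{R>0}$ such that, for all $(\omega,t)$,
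\begin{equation}\label{H}\tag{H}
\begin{cases}
\text{(i) $H_t$ is convex in $p$;}\\[1mm]
\text{(ii) } |H_t|+|D_pH_t|+|D^2_{px}H_t|+|D^2_{pp}H_t|\le C_R\ \text{ if } |p|\le R;\\[1mm]
\text{(iii) for all $q,z\in\R^d$ with $|z|=1$,}\\
\quad \lambda(D_pH_t\cdot p-H_t)+D^2_{pp}H_t\,q\cdot q+2D^2_{px}H_t\,z\cdot q+D^2_{xx}H_t\,z\cdot z\ge -C_0 .
\end{cases}
\end{equation}
Derivatives are taken in the sense of distributions; by (ii), $D_pH_t$ is locally Lipschitz. Increasing $C_0$, we also assume that $|H_t(0,x)|\le C_0$.

A map $\mathcal G:\R^d\times\mathcal P_1\to\R$ is \emph{monotone} if
\[
\int\big(\mathcal G(x,m)-\mathcal G(x,\mu)\big)(m-\mu)(dx)\ge0\qquad\text{for all } m,\mu\in\mathcal P_1,
\]
and \emph{strictly monotone} if the inequality is strict for $m\ne\mu$.

\section{The backward stochastic HJ equation with given costs}\label{sec.HJ}

In this section $f$ is a bounded random field and $g$ is a bounded function of $(\omega,x)$, measurable for the product of $\F_T$ and the Borel $\sigma$-algebra. We study
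\begin{equation}\label{HJ}
du_t=\big[H_t(Du_t,x)-f_t\big]dt+dM_t\ \text{ in }\R^d\times(0,T),\qquad u_T=g .
\end{equation}

\subsection{Semiconcave functions and the notion of solution}
For $a>0$, let
\[
\K(a)=\big\{\phi\in C(\R^d):\ |\phi|\le a,\ \text{ and }\ \phi_{zz}-\lambda\phi\le a\ \text{ in $\mathcal D'$ for all } |z|=1\big\}.
\]
These sets are convex, invariant under translations and increasing in $a$. Their union is the set of bounded semiconcave functions.

\begin{lem}\label{lem.K}
Let $a>0$ and $R(a)=2a\sqrt{1+\lambda}$.

{\rm(i)} The set $\K(a)$ is compact in $X$ and its elements are $R(a)$-Lipschitz. In $\K(a)$, convergence in $X$ implies local uniform convergence and a.e.\ convergence of the gradients.

{\rm(ii)} There is $\Lambda(a)\ge1$ such that $|D_pH_t|\le\Lambda(a)$ for $|p|\le R(a)$, and
\[
\dv\big(D_pH_t(D\phi,\cdot)\big)\le\Lambda(a)\quad\text{in $\mathcal D'$ for all }\phi\in\K(a).
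\]
\end{lem}

\begin{proof}
If $\phi\in\K(a)$, then $D^2\phi\le kI$ with $k=(1+\lambda)a$. Hence, at any point $x$ of differentiability,
\begin{equation}\label{sc}
\phi(x+y)\le\phi(x)+D\phi(x)\cdot y+\tfrac k2|y|^2\qquad\text{for all } y.
\end{equation}
The choice $y=-D\phi(x)/k$ gives $|D\phi(x)|^2\le4ak=R(a)^2$. By the Arzel\`a-Ascoli theorem, $\K(a)$ is compact for local uniform convergence, and so this convergence agrees on $\K(a)$ with that of $X$. If $\phi_n\to\phi$ and all these functions are differentiable at $x$, then \eqref{sc} shows that every limit point of $D\phi_n(x)$ is a supergradient of $\phi$ at $x$, hence equals $D\phi(x)$. This proves (i).

For (ii), since $D^2_{pp}H^\delta_t\ge0$ and $D^2\phi^\delta\le kI$,
\[
\dv\big(D_pH_t^\delta(D\phi^\delta,\cdot)\big)=\tr\big(D^2_{pp}H^\delta_t\,D^2\phi^\delta\big)+\tr D^2_{px}H^\delta_t\le k\tr D^2_{pp}H^\delta_t+\tr D^2_{px}H^\delta_t .
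\]
By \eqref{H}(ii), the right side is bounded in terms of $a$ for $\delta<1$. Let $\delta\to0$.
\end{proof}

\begin{defn}\label{def.HJ}
A solution of \eqref{HJ} is a continuous adapted $X$-valued process $u$, with values in $\K(a)$ for some constant $a$, such that, for every $t\in[0,T]$,
\begin{equation}\label{HJint}
u_t=\E\Big[g-\int_t^Th_s\,ds\ \Big|\ \F_t\Big],\qquad\text{where}\quad h_s=H_s(Du_s,\cdot)-f_s .
\end{equation}
\end{defn}

\begin{rmk}\label{rmk.M}
For any continuous adapted $\K(a)$-valued process $u$, Lemma~\ref{lem.K} shows that
\begin{equation}\label{M}
M_t(x)=u_t(x)-u_0(x)-\int_0^th_s(x)\,ds
\end{equation}
is a bounded random field, continuous in $t$ for every $x$. It also shows that $u\in\mathcal S^r(W^{1,1}_{loc})$ and $M\in\mathcal S^r(L^1_{loc})$ for all $r\geq1$. Equation \eqref{HJint} says that $u_T=g$ and that $M$ is an $X$-valued martingale. By Fubini's theorem at rational times and continuity in $t$, the latter holds if and only if $M(x)$ is a martingale for a.e.\ $x$.
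\end{rmk}

\subsection{Stability and uniqueness}

\begin{prop}\label{prop.stab}
Let $u^1,u^2$ be $\K(a)$-valued solutions of \eqref{HJ} with running costs $f^1,f^2$ and the same terminal cost, and let $\Lambda=\Lambda(a)$. Then
\[
\sup_{t\in[0,T]}\E\|u^1_t-u^2_t\|^2\le e^{(2\Lambda+1)T}\,\E\int_0^T\|f^1_s-f^2_s\|^2ds .
\]
In particular, \eqref{HJ} has at most one solution.
\end{prop}

\begin{proof}
Set $v=u^1-u^2$ and $b_t=\int_0^1D_pH_t(Du^2_t+\theta Dv_t,\cdot)\,d\theta$, so that $H_t(Du^1_t,\cdot)-H_t(Du^2_t,\cdot)=b_t\cdot Dv_t$. For a.e.\ $x$, we apply It\^o's formula to $v_t(x)^2$ and discard the quadratic variation to get
\[
\E\,v_t(x)^2\le\E\int_t^T\big[-b_s\cdot D(v_s^2)+2v_s(f^1_s-f^2_s)\big](x)\,ds .
\]
Since $\K(a)$ is convex, Lemma~\ref{lem.K} gives $|b_s|\le\Lambda$ and $\dv b_s\le\Lambda$. As $\eta v_s^2$ is a nonnegative element of $W^{1,1}(\R^d)$ and $|D\eta|\le\eta$,
\[
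-\int\eta\,b_s\cdot D(v_s^2)=-\int b_s\cdot D(\eta v_s^2)+\int v_s^2\,b_s\cdot D\eta\le2\Lambda\|v_s\|^2 .
\]
Thus $\E\|v_t\|^2\le\E\int_t^T\big[(2\Lambda+1)\|v_s\|^2+\|f^1_s-f^2_s\|^2\big]ds$, and Gronwall's lemma applies.
\end{proof}

\subsection{Existence}

\begin{thm}\label{thm.HJ}
Assume that $f_t$ and $g$ belong to $\K(a_0)$ for all $(\omega,t)$. Then \eqref{HJ} has a solution with values in $\K(\bar a)$, where $\bar a=a_0+(a_0+C_0)T$.
\end{thm}

\begin{proof}
Let $c=a_0+C_0$, $a(t)=a_0+c(T-t)$ and $\Lambda=\Lambda(\bar a)$. Given $\ep>0$, set $\kappa=\Lambda/\ep$ and
\[
S_t\phi=\eta_\ep*\phi-\frac1\kappa\Big[H_t\big(D(\eta_\ep*\phi),\cdot\big)-f_t\Big].
\]
We need two properties of this operator, which are checked at the end of the subsection.

\begin{lem}\label{lem.S}
The map $S_t$ is nonexpansive on $\K(\bar a)$ for the sup-norm. For $a\le\bar a$, it sends $\K(a)$ into $\K(a+c/\kappa)$.
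\end{lem}

\emph{An approximate solution.} Let $\mathcal U$ be the set of continuous adapted $X$-valued processes such that, a.s., $u_t\in\K(a(t))$ for all $t$. It contains $0$ and is complete for the norm of $L^\infty(Q)$. For $u\in\mathcal U$, define
\[
\Gamma(u)_t=\E\Big[e^{-\kappa(T-t)}g+\int_t^T\kappa e^{-\kappa(s-t)}S_su_s\,ds\ \Big|\ \F_t\Big].
\]
This process is continuous, because
\begin{equation}\label{mart}
e^{-\kappa t}\Gamma(u)_t+\int_0^t\kappa e^{-\kappa s}S_su_s\,ds\quad\text{is a martingale.}
\end{equation}
The inequalities defining $\K(a)$ are linear in $(\phi,a)$, and
\[
e^{-\kappa(T-t)}a_0+\int_t^T\kappa e^{-\kappa(s-t)}\Big(a(s)+\frac c\kappa\Big)ds=a(t).
\]
So, by Lemma~\ref{lem.S}, the variable under the conditional expectation lies in the closed convex set $\K(a(t))$, and $\Gamma$ maps $\mathcal U$ into itself. By the same lemma, $\Gamma$ is a contraction with ratio $1-e^{-\kappa T}$.

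Let $u^\ep$ be its fixed point. By \eqref{mart} and the product rule, $u^\ep_t-\int_0^t\kappa(u^\ep_s-S_su^\ep_s)\,ds$ is a martingale, and $u^\ep_T=g$. In other words, $u^\ep$ is a $\K(\bar a)$-valued solution of \eqref{HJ} with $f$ replaced by $f+r^\ep$, where
\[
r^\ep_t=\kappa(\eta_\ep*u^\ep_t-u^\ep_t)+H_t(Du^\ep_t,\cdot)-H_t\big(D(\eta_\ep*u^\ep_t),\cdot\big).
\]

\emph{The error term.} Let
\[
\sigma(\rho)=\sup\big\{\|D\phi(\cdot+y)-D\phi\|:\ \phi\in\K(\bar a),\ |y|\le\rho\big\}\le 2R(\bar a).
\]
By Lemma~\ref{lem.K}, the map $\phi\mapsto D\phi\in X^d$ is continuous on the compact set $\K(\bar a)$, hence uniformly continuous. Since $\|\phi(\cdot+y)-\phi\|\le R(\bar a)|y|$, it follows that $\sigma(0^+)=0$. As $\eta$ is even, for $\phi\in\K(\bar a)$ we have
\begin{align*}
D(\eta_\ep*\phi)-D\phi&=\int\big[D\phi(\cdot+\ep y)-D\phi\big]\eta(y)\,dy,\\
\eta_\ep*\phi-\phi&=\ep\int\!\!\int_0^1y\cdot\big[D\phi(\cdot+\theta\ep y)-D\phi\big]\,d\theta\,\eta(y)\,dy .
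\end{align*}
Therefore, uniformly in $(\omega,t)$,
\[
\|r^\ep_t\|\le\Lambda\int(1+|y|)\,\sigma(\ep|y|)\,\eta(y)\,dy\longrightarrow0\qquad\text{as }\ep\to0 .
\]

\emph{The limit.} By Proposition~\ref{prop.stab}, $u^\ep$ converges in $L^2(\Omega\times(0,T);X)$ to a progressively measurable $\K(\bar a)$-valued process $u$. By Lemma~\ref{lem.K} and dominated convergence, $H(Du^\ep,\cdot)\to H(Du,\cdot)$ in the same space. Hence \eqref{HJint} holds for a.e.\ $(\omega,t)$. The right side of \eqref{HJint} is a continuous process that agrees with $u$ a.e. It therefore stays in $\K(\bar a)$ and is a solution.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.S}]
By \eqref{eta} and the choice of $\kappa$, for every vector $b$ with $|b|\le\Lambda$ the Schwartz function
\[
k_b=\eta_\ep-\kappa^{-1}b\cdot D\eta_\ep
\]
is a probability density. If $\phi,\psi\in\K(\bar a)$ and $x\in\R^d$, the mean value theorem provides such a $b$ with
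\[
S_t\phi(x)-S_t\psi(x)=\big(k_b*(\phi-\psi)\big)(x).
\]
So $S_t$ is nonexpansive. Since $|S_t0|\le c/\kappa$, this also gives $|S_t\phi|\le a+c/\kappa$ for $\phi\in\K(a)$.

Now let $\phi\in\K(a)$ and $|z|=1$, and set $v=\eta_\ep*\phi$, $Y=H_t(Dv,\cdot)$ and $b=D_pH_t(Dv,\cdot)$. The chain rule and \eqref{H}(iii) with $p=Dv$ and $q=Dv_z$ give, in $\mathcal D'$,
\begin{equation}\label{chain}
Y_{zz}\ge b\cdot Dv_{zz}-\lambda(b\cdot Dv-Y)-C_0 .
\end{equation}
To justify this when $H_t$ is not $C^2$, let $\ell=D_pH_t\cdot p-H_t$. The mollified form of (iii) yields $[H_t^\delta(Dv,\cdot)]_{zz}\ge D_pH^\delta_t(Dv,\cdot)\cdot Dv_{zz}-\lambda\ell^\delta(Dv,\cdot)-C_0$. We may let $\delta\to0$ because $H_t$, $D_pH_t$ and $\ell$ are continuous.

Since $f_t\in\K(a_0)$, \eqref{chain} implies that
\[
(S_t\phi)_{zz}-\lambda S_t\phi\le(v_{zz}-\lambda v)-\kappa^{-1}b\cdot D(v_{zz}-\lambda v)+c/\kappa .
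\]
At a point $x$, the right side equals $\big(k_{b(x)}*(\phi_{zz}-\lambda\phi)\big)(x)+c/\kappa$, which is at most $a+c/\kappa$.
\end{proof}

\subsection{The continuity equation}
Fix $\bar m_0\in\mathcal P_1\cap L^\infty(\R^d)$. For $L\ge\|\bar m_0\|_\infty$, let $\Z(L)$ be the set of $\zeta=(m,w)\in L^1(Q;\R\times\R^d)$ such that $0\le m\le L$, $|w|\le Lm$ and, a.s.\ in the sense of distributions,
\[
\partial_tm+\dv w=0\ \text{ in }\R^d\times(0,T),\qquad m_0=\bar m_0 .
\]
This set contains $(\bar m_0,0)$. A \emph{flow} is an element of some $\Z(L)$.

\begin{lem}\label{lem.Z}
The set $\Z(L)$ is convex and weakly compact in $L^1(Q;\R\times\R^d)$. If $(m,w)\in\Z(L)$, then $m$ has an adapted $\mathcal P_1$-valued version such that, a.s.\ and for all $s,t$, we have $m_t\le L$, ${\bf d}_1(m_s,m_t)\le L|t-s|$ and
\begin{equation}\label{CE}
\int\phi\,m_t=\int\phi\,\bar m_0+\int_0^t\!\!\int D\phi\cdot w\qquad\text{for every Lipschitz }\phi .
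\end{equation}
\end{lem}

We always use this version.

\begin{proof}
The equation says that $m_t=\bar m_0-\dv\int_0^tw_s\,ds$ for a.e.\ $t$, and we use this formula to define $m_t$ for all $t$. The result is adapted and continuous in $t$ as a distribution. Hence $0\le m_t\le L$ for all $t$, and \eqref{CE} holds for $\phi\in C_c^\infty$. By mollification, it holds for Lipschitz $\phi$ with compact support. For a Lipschitz $\phi\ge0$, we apply it to $\min(\phi,(n-|x|)_+)$ and let $n\to\infty$, using monotone convergence and the integrability of $w$. A general $\phi$ is the difference of two such functions. The choices $\phi=1$ and $\phi=|x|$ show that $m_t\in\mathcal P_1$. Then $\int|w_t|\le L$ for a.e.\ $t$, and \eqref{CE} gives the bound on ${\bf d}_1$.

The set $\Z(L)$ is convex and strongly closed, hence weakly closed. It is bounded in $L^1$ and in $L^\infty$, and $\int_Q|x|(m+|w|)$ is bounded on it. Its elements are thus uniformly integrable, and uniformly small in $L^1$ outside $\Omega\times[0,T]\times\{|x|\le n\}$ for large $n$. These are the conditions for relative weak compactness in the Dunford-Pettis theorem \cite[Theorem 4.30]{Br}.
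\end{proof}

\begin{prop}\label{prop.flow}
Let $u$ be a continuous adapted $\K(a)$-valued process, and let
\[
L(a)=\max\big(\Lambda(a),\,e^{\Lambda(a)T}\|\bar m_0\|_\infty\big).
\]
There exists $(m,w)\in\Z(L(a))$ such that $w=-mD_pH(Du,\cdot)$.
\end{prop}

\begin{proof}
Let $b=D_pH(Du,\cdot)$. The random field $b^\delta$ is smooth in $x$ with bounded derivatives. By Lemma~\ref{lem.K}, $|b^\delta|\le\Lambda(a)$ and $\dv b^\delta\le\Lambda(a)$. So the equation $\dot x=-b^\delta_t(x)$ generates an adapted family of diffeomorphisms, whose Jacobians are at least $e^{-\Lambda(a)T}$ by Liouville's formula. If $\mu_\delta$ is the image of $\bar m_0$ under this family, then $(\mu_\delta,-\mu_\delta b^\delta)\in\Z(L(a))$.

Along a sequence $\delta\to0$, these flows converge weakly to some $(m,w)\in\Z(L(a))$. Then $\mu_\delta b\rightharpoonup mb$, while $\mu_\delta(b^\delta-b)\to0$ boundedly and a.e. Hence $w=-mb$.
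\end{proof}

\subsection{The control problem for flows}
Given $R>0$, the cost of a flow $\zeta=(m,w)$ is
\begin{equation}\label{J}
J(\zeta;f,g)=\int_Q\max_{|p|\le R}\big[-p\cdot w-H_t(p,x)\,m\big]+\int_Qf\,m+\E\int g\,m_T .
\end{equation}
The first integrand is convex and uniformly Lipschitz in $(m,w)$, and it vanishes at $(0,0)$.

\begin{prop}\label{prop.verif}
Let $u$ be a solution of \eqref{HJ} with $\|Du\|_\infty<R$. Then, for every flow $\zeta=(m,w)$,
\[
J(\zeta;f,g)\ge\E\int u_0\,\bar m_0,
\]
with equality if and only if $w=-mD_pH(Du,\cdot)$ a.e.\ in $Q$.
\end{prop}

\begin{proof}
By \eqref{CE}, $m^\delta_t(x)=\bar m_0^\delta(x)-\int_0^t\dv w^\delta_s(x)\,ds$. This process is bounded, adapted and Lipschitz in $t$. So Remark~\ref{rmk.M} and It\^o's product rule give, for a.e.\ $x$,
\[
\E\big[g\,m^\delta_T-u_0\,\bar m_0^\delta\big](x)=\E\int_0^T\big[h_t\,m^\delta_t-u_t\dv w^\delta_t\big](x)\,dt .
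\]
We integrate in $x$, integrate the last term by parts and let $\delta\to0$. Since $u$, $Du$ and $h$ are bounded and the mollifications converge in $L^1$, we find
\[
\E\int g\,m_T-\E\int u_0\,\bar m_0=\int_Q\big[(H_t(Du,x)-f)\,m+Du\cdot w\big].
\]
With $I(p)=-p\cdot w-H_t(p,x)\,m$, this reads
\[
J(\zeta;f,g)-\E\int u_0\,\bar m_0=\int_Q\Big[\max_{|p|\le R}I(p)-I(Du)\Big].
\]
The integrand is nonnegative. Since $I$ is concave and differentiable and $|Du|<R$, it vanishes exactly where $D_pI(Du)=0$, that is, where $w=-mD_pH_t(Du,x)$.
\end{proof}

\section{The MFG system}\label{sec.MFG}

\subsection{The hypotheses and the notion of solution}
In addition to \eqref{H}, we assume that
\begin{equation}\label{A1}\tag{A1}
\bar m_0\in\mathcal P_1\cap L^\infty(\R^d),
\end{equation}
\begin{equation}\label{A2}\tag{A2}
\begin{cases}
\text{for each $(x,m)$, $F_t(x,m)$ is progressive and $G(x,m)$ is $\F_T$-measurable;}\\
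\text{for each $(\omega,t)$, $F_t$ and $G$ are continuous on $\R^d\times\mathcal P_1$;}\\
\text{there is $a_0$ such that $F_t(\cdot,m),\,G(\cdot,m)\in\K(a_0)$ for all $(\omega,t,m)$,}
\end{cases}
\end{equation}
and
\begin{equation}\label{A3}\tag{A3}
\text{$F_t$ and $G$ are monotone for all $t$, a.s.}
\end{equation}

The next definition is that of \cite{CS}. Since only the increments of $M$ enter the equation, we normalize it by $M_0=0$.

\begin{defn}\label{def.MFG}
A solution of \eqref{MFG} is a triplet $(u,m,M)$ with the following properties.

(i) For all $r\ge1$, $u\in\mathcal S^r(W^{1,1}_{loc})$, $M\in\mathcal S^r(L^1_{loc})$ and $m\in\mathcal S^r(\mathcal P_1)$.

(ii) There is a constant $C$ such that, a.s.\ and for a.e.\ $t$,
\[
\|m_t\|_\infty+\|u_t\|_{W^{1,\infty}}+\|M_t\|_\infty\le C\qquad\text{and}\qquad D^2u_t\le CI\ \text{ in }\mathcal D' .
\]

(iii) For a.e.\ $x$, $M(x)$ is a continuous martingale.

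(iv) Almost surely, for a.e.\ $(x,t)$,
\[
u_t(x)=G(x,m_T)-\int_t^T\big[H_s(Du_s(x),x)-F_s(x,m_s)\big]ds-M_T(x)+M_t(x).
\]

(v) Almost surely, $m$ solves the second equation of \eqref{MFG}, with $m_0=\bar m_0$, in the sense of distributions.
\end{defn}

\subsection{The main result}

\begin{thm}\label{thm.main}
Under \eqref{H}, \eqref{A1}, \eqref{A2} and \eqref{A3}, the system \eqref{MFG} has a solution. It is unique if, in addition, $F_t$ is strictly monotone for all $t$, a.s.
\end{thm}

\begin{rmk}
This contains \cite[Theorem 3.3]{CS}, whose hypotheses are labeled (MFG1)--(MFG6). Indeed, (MFG1) is \eqref{A1} with a finite second moment. Conditions (MFG2) and (MFG3) ask for measurability, continuity and a uniform $C^2$ bound in $x$, and so imply \eqref{A2}. Condition (MFG4) is \eqref{H}. Condition (MFG6) asks that $F_t$ be strictly monotone and that $F_t$ and $G$ be strongly monotone, which implies \eqref{A3}. We do not use the second moment, the strong form of monotonicity, or the time regularity (MFG5).
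\end{rmk}

We first find an equilibrium among the flows in $\Z(L)$, and then show that it solves \eqref{MFG}.

\subsection{An equilibrium among flows}
Fix $R>0$ in \eqref{J}. For flows $\zeta=(m,w)$ and $\xi=(\mu,\nu)$, let
\[
J_\xi(\zeta)=J\big(\zeta;F(\cdot,\mu),G(\cdot,\mu_T)\big)\qquad\text{and}\qquad\Psi(\zeta,\xi)=J_\xi(\zeta)-J_\xi(\xi).
\]
Here $F(\cdot,\mu)$ stands for $F_t(x,\mu_t)$, which is a random field by \eqref{A2}. Thus $J_\xi(\zeta)$ is the cost of $\zeta$ when the population follows $\xi$. The terms containing $H$ cancel in the sum
\begin{equation}\label{mono}
\begin{split}
\Psi(\zeta,\xi)+\Psi(\xi,\zeta)={}&-\int_Q\big(F_t(x,m_t)-F_t(x,\mu_t)\big)(m-\mu)\\
&-\E\int\big(G(x,m_T)-G(x,\mu_T)\big)(m_T-\mu_T)\ \le\ 0,
\end{split}
\end{equation}
where the inequality follows from \eqref{A3}.

\begin{prop}\label{prop.Minty}
For every $L\ge\|\bar m_0\|_\infty$, there is $\zeta\in\Z(L)$ such that $J_\zeta(\zeta)\le J_\zeta(\xi)$ for all $\xi\in\Z(L)$.
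\end{prop}

\begin{proof}
Each $J_\xi$ is convex and strongly continuous on $\Z(L)$. For the terminal term, this follows from \eqref{CE} applied, for each $\omega$, to the $R(a_0)$-Lipschitz function $G(\cdot,\mu_T)$. So the sets
\[
\Z_\xi=\{\zeta\in\Z(L):\ \Psi(\zeta,\xi)\le0\},\qquad\xi\in\Z(L),
\]
are closed and convex, hence weakly compact by Lemma~\ref{lem.Z}.

Any finitely many of them intersect. Indeed, given $\xi_1,\dots,\xi_n\in\Z(L)$, let $A_{ij}=\Psi(\xi_i,\xi_j)$. With $\theta$ and $\tau$ ranging over the probability vectors in $\R^n$, von Neumann's minimax theorem and \eqref{mono} give
\[
\min_\theta\max_\tau\sum_{i,j}\theta_iA_{ij}\tau_j=\max_\tau\min_\theta\sum_{i,j}\theta_iA_{ij}\tau_j\le\max_\tau\sum_{i,j}\tau_iA_{ij}\tau_j\le0 .
\]
For a minimizing $\theta$, convexity yields $\Psi(\sum_i\theta_i\xi_i,\xi_j)\le\sum_i\theta_iA_{ij}\le0$ for every $j$.

By compactness, some $\zeta$ belongs to all the $\Z_\xi$. Given $\xi\in\Z(L)$ and $s\in(0,1)$, let $\xi^s=(1-s)\zeta+s\xi$. Then
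\[
J_{\xi^s}(\zeta)\le J_{\xi^s}(\xi^s)\le(1-s)J_{\xi^s}(\zeta)+sJ_{\xi^s}(\xi),
\]
so that $J_{\xi^s}(\zeta)\le J_{\xi^s}(\xi)$. As $s\to0$, the density of $\xi^s$ converges to that of $\zeta$ in $\mathcal P_1$, a.s.\ and for all $t$. Since $F_t$ and $G$ are bounded and continuous, dominated convergence gives $J_\zeta(\zeta)\le J_\zeta(\xi)$.
\end{proof}

\subsection{Back to the system}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
\emph{Existence.} Take $a_0$ from \eqref{A2} and $\bar a$ from Theorem~\ref{thm.HJ}, and set $R=R(\bar a)+1$ and $L=L(\bar a)$. These constants depend only on the data. Let $\zeta=(m,w)\in\Z(L)$ be given by Proposition~\ref{prop.Minty}. By Theorem~\ref{thm.HJ}, equation \eqref{HJ} with
\begin{equation}\label{costs}
f_t=F_t(\cdot,m_t)\qquad\text{and}\qquad g=G(\cdot,m_T)
\end{equation}
has a $\K(\bar a)$-valued solution $u$. By Proposition~\ref{prop.flow}, there is $\xi=(\mu,\nu)\in\Z(L)$ with $\nu=-\mu D_pH(Du,\cdot)$. The choice of $\zeta$ and Proposition~\ref{prop.verif} give
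\[
\E\int u_0\,\bar m_0\le J_\zeta(\zeta)\le J_\zeta(\xi)=\E\int u_0\,\bar m_0 .
\]
So $\zeta$ achieves equality in Proposition~\ref{prop.verif}, and $w=-mD_pH(Du,\cdot)$. This is property (v) of Definition~\ref{def.MFG}. With $M$ defined by \eqref{M}, properties (i)--(iv) follow from Lemma~\ref{lem.K}, Remark~\ref{rmk.M} and Lemma~\ref{lem.Z}.

\smallskip
\emph{Uniqueness.} Let $(u,m,M)$ be any solution. By the continuity in (i), the bounds in (ii) and the identity (iv), read in $L^1_{loc}$, hold for all $t$. Hence $u$ is a continuous process with values in some $\K(a)$, $u_T=G(\cdot,m_T)$, and $M$ is given by \eqref{M} for the costs \eqref{costs}. By (iii) and Remark~\ref{rmk.M}, $u$ solves \eqref{HJ} with these costs. By (ii) and (v), $(m,-mD_pH(Du,\cdot))$ is a flow.

Now consider two solutions $(u^i,m^i,M^i)$, $i=1,2$, with flows $\zeta^i$, and choose $R>\max_i\|Du^i\|_\infty$. By Proposition~\ref{prop.verif}, $\zeta^i$ minimizes $J_{\zeta^i}$ among all flows. Thus $\Psi(\zeta^1,\zeta^2)\ge0$ and $\Psi(\zeta^2,\zeta^1)\ge0$, and both integrals in \eqref{mono} must vanish. Strict monotonicity gives $m^1_t=m^2_t$ for a.e.\ $(\omega,t)$, hence a.s.\ for all $t$ by continuity. The two solutions therefore have the same costs \eqref{costs}. Proposition~\ref{prop.stab} gives $u^1=u^2$, and \eqref{M} gives $M^1=M^2$.
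\end{proof}

\end{document}
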